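\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\newcommand{\tint}{{\textstyle\int}}
\renewcommand{\tilde}{\widetilde}
\newcommand{\Om}{\tilde\Omega}
\newcommand{\var}{\mathrm{var}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Essential variational Poisson cohomology]{Essential variational Poisson cohomology via Lagrange's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Let $K$ be a quasiconstant $\ell\times\ell$ matrix differential operator of order $N$ with invertible leading coefficient, on a normal algebra of differential functions over a linearly closed differential field. De Sole and Kac proved that the essential variational Poisson cohomology of $K$ vanishes, and that, for skewadjoint $K$, the whole cohomology is the Lie superalgebra $\tilde H(N\ell,S)$. We give a short, self-contained proof of both theorems. Lagrange's identity provides $N\ell$ odd variables, and one formula attaches a cocycle to each polynomial in them. The vanishing theorem and the Lie bracket are read off from this formula. The dimension of the cohomology, on which the original proof depends, is obtained as a consequence.
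\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The variational polyvector fields on an algebra of differential functions $\mc V$ form a $\mb Z$-graded Lie superalgebra $W^{\var}(\Pi\mc V)=\bigoplus_{k\geq-1}W^{\var}_k$. In degrees $-1$, $0$ and $1$ one finds local functionals, evolutionary vector fields and skewadjoint matrix differential operators. If $K\in W^{\var}_1$ is Hamiltonian, that is $[K,K]=0$, then $\ad K$ is a differential. Its cohomology $\mc H^\bullet_K(\mc V)$, the \emph{variational Poisson cohomology}, is again a Lie superalgebra.

This cohomology contains the obstructions to the Lenard-Magri scheme. Given an operator $H$ compatible with $K$ and a Casimir $C_0$ of $K$, the scheme begins by solving $[H,C_0]=[K,\tint h]$. A solution can exist only if $[[H,C_0],C_1]=0$ for all Casimirs $C_1$. This led De Sole and Kac \cite{DSK12} to call a polyvector field \emph{essential} if it vanishes on Casimirs, and to study the cohomology $\mc E\mc H^\bullet_K(\mc V)$ of such fields.

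Suppose that $\mc V$ is normal, that its field of quasiconstants $\mc F$ is linearly closed, and that $K$ is an $\ell\times\ell$ matrix differential operator over $\mc F$ of order $N$ with invertible leading coefficient. The two main theorems of \cite{DSK12}, numbered 4.3 and 3.6 there, state that $\mc E\mc H^\bullet_K(\mc V)=0$ and, for skewadjoint $K$, that $\mc H^\bullet_K(\mc V)\simeq\tilde H(N\ell,S)$. They are Theorems \ref{thm:ess} and \ref{thm:iso} below.

The proof in \cite{DSK12} starts from \cite[Thm.~11.9]{DSK13}, which describes representatives of the cohomology classes as solutions of a system of differential equations and computes their dimension. That theorem requires a detailed study of a long exact sequence, together with an appendix on differential linear algebra. Vanishing is deduced from it by a Wronskian argument. The isomorphism is then obtained indirectly: one proves that a bilinear form is invariant, embeds the cohomology in a full prolongation, identifies this prolongation by the theory of Cartan type superalgebras, and compares dimensions.

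We replace these steps by a change of variables. Write polyvector fields as integrals of polynomials in odd variables $\theta_i^{(m)}$, so that the differential is induced by the derivation $D$ with $Du=K\theta$. Lagrange's identity attaches to each solution $G_a$ of $K^*G_a=0$ a linear form $\xi_a$ in the $\theta_i^{(m)}$ such that $\partial\xi_a=D(G_a\cdot u)$. Hence every polynomial $\phi(\xi)$ with constant coefficients satisfies
\begin{equation}\label{eq:intro}
\partial\phi=DP_\phi\,,\quad\text{where}\quad
P_\phi=\sum_{a=1}^{N\ell}(G_a\cdot u)\frac{\partial\phi}{\partial\xi_a}\,,
\end{equation}
and $\tint P_\phi$ is a cocycle. The Poincar\'e lemma shows that every class has this form. The bracket with a Casimir differentiates $\phi$, which gives the vanishing theorem, and the bracket of two such cocycles corresponds to the Poisson bracket of the polynomials. No result of \cite{DSK12,DSK13} is used, apart from the construction of the Lie superalgebra $W^{\var}(\Pi\mc V)$, which is needed to state the theorems.

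Several of our tools are known. Odd variables were used by Getzler \cite{Get02}, who determined the cohomology and its bracket for constant operators of hydrodynamic type. Passing from functionals to densities, where $D$ becomes a de Rham differential, is the method of \cite{LZ11,CCS17}; see \cite{CV26} for a recent use with operators of higher order. Lemma \ref{lem:poincare} is the Poincar\'e lemma of \cite[Thm.~3.2]{BDSK09} and \cite[Sec.~11]{DSK13}, with the same induction. Lemma \ref{lem:flat} is a standard fact on differential modules (cf.\ \cite[Cor.~A.3.7]{DSK13}). Step 1 in the proof of Theorem \ref{thm:ess} is the usual descent argument (cf.\ \cite{BBH95}), that is, an unwound long exact sequence. The bilinear form defining $S$ is the one used in \cite{DSK12}. Our contribution is to use this form to choose the odd generators, and to derive both theorems from the resulting formula \eqref{eq:intro}.

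Sections \ref{sec:H} and \ref{sec:def} fix the notation. The two theorems are proved in Sections \ref{sec:ess} and \ref{sec:iso}.

\section{The $\mb Z$-graded Lie superalgebra $\tilde H(n,S)$}
\label{sec:H}

Let $\mc C$ be a field of characteristic zero and $\Lambda=\mc C[\xi_1,\dots,\xi_n]$ the Grassmann algebra on $n$ odd generators. We write $\Lambda_p$ for the space of homogeneous polynomials of degree $p+2$, and $\iota_a$ for $\partial/\partial\xi_a$. All odd partial derivatives act from the left. A symmetric matrix $S=(s_{ab})$ over $\mc C$ defines the Poisson bracket
\begin{equation}\label{eq:poisson}
\{\phi,\psi\}=(-1)^{p+1}\sum_{a,b}s_{ab}(\iota_a\phi)(\iota_b\psi)\,,
\qquad\phi\in\Lambda_p,\ \psi\in\Lambda_q\,.
\end{equation}
Since the $\iota_a$ are anticommuting odd derivations, we have
\begin{equation}\label{eq:rules}
\{\phi,\psi\}=-(-1)^{pq}\{\psi,\phi\}\,,\qquad
\iota_c\{\phi,\psi\}=\{\iota_c\phi,\psi\}+(-1)^p\{\phi,\iota_c\psi\}\,.
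\end{equation}
The $\mb Z$-graded Lie superalgebra $\tilde H(n,S)$ is the quotient $\Lambda/\mc C1=\bigoplus_{p\geq-1}\Lambda_p$.

\section{Variational Poisson cohomology}
\label{sec:def}

\subsection{Differential functions and differential operators}

An \emph{algebra of differential functions} is a unital commutative algebra $\mc V$ with a derivation $\partial$ and commuting derivations $\partial/\partial u_i^{(m)}$, for $1\leq i\leq\ell$ and $m\geq0$. Almost all of the latter must vanish on any given element, and
\begin{equation}\label{eq:comm}
\Big[\frac{\partial}{\partial u_i^{(m)}},\partial\Big]=\frac{\partial}{\partial u_i^{(m-1)}}\,,
\end{equation}
where the right side is zero for $m=0$. Their common kernel $\mc F$ consists of the \emph{quasiconstants}. As in \cite{DSK12}, we assume that $\mc F$ is a field of characteristic zero and that $\mc V$ extends the algebra of differential polynomials $R_\ell=\mc F[u_i^{(m)}]$. The field of constants of $\mc F$ is denoted by $\mc C$.

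List the $u_i^{(m)}$ as $y_1,y_2,\dots$, in the lexicographic order of the pairs $(m,i)$. Let $\mc V_r$ be the common kernel of the $\partial/\partial y_s$ with $s>r$, so that $\mc V_0=\mc F$ and $\mc V=\bigcup_r\mc V_r$. The algebra $\mc V$ is \emph{normal} if $\partial/\partial y_r$ maps $\mc V_r$ onto itself for all $r\geq1$. The field $\mc F$ is \emph{linearly closed} if every scalar differential operator over $\mc F$ of positive order is surjective on $\mc F$ and has a nonzero kernel in $\mc F$.

A matrix differential operator $K=\sum_mK_m\partial^m$ is \emph{quasiconstant} if the $K_m$ have entries in $\mc F$. Its adjoint is $K^*=\sum_m(-\partial)^m\circ K_m^T$. With $F\cdot G=\sum_iF_iG_i$, put
\[
\langle F|G\rangle_K=\sum_m\sum_{j=0}^{m-1}\big((-\partial)^j(K_m^TF)\big)\cdot\partial^{m-1-j}G\,.
\]
The derivative of this sum telescopes, giving \emph{Lagrange's identity}
\begin{equation}\label{eq:lagrange}
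\partial\langle F|G\rangle_K=F\cdot KG-(K^*F)\cdot G\,.
\end{equation}
Only the Leibniz rule is used here, so $G$ may also have entries in a differential module over $\mc F$.

\subsection{The Lie superalgebra $W^{\var}(\Pi\mc V)$}

Let $\Om=\bigoplus_{k\geq0}\Om^k$ be the Grassmann algebra over $\mc V$ on generators $\theta_i^{(m)}$ of degree $1$. We extend $\partial$ by $\partial\theta_i^{(m)}=\theta_i^{(m+1)}$, and let $\partial/\partial u_i^{(m)}$ act on coefficients. Then \eqref{eq:comm} holds on $\Om$, both for $u$ and for $\theta$.

\begin{lemma}\label{lem:ker}
If $P\in\Om$ is not in $\mc F$, then $\partial P$ has a nonzero partial derivative with respect to some $u_i^{(m)}$ or $\theta_i^{(m)}$ with $m\geq1$. In particular, the kernel of $\partial$ on $\Om$ is $\mc C$.
\end{lemma}
\begin{proof}
Choose $v$ among the $u_i,\theta_i$, and $m$ maximal, with $\frac{\partial P}{\partial v^{(m)}}\neq0$. By \eqref{eq:comm}, $\frac{\partial}{\partial v^{(m+1)}}(\partial P)=\frac{\partial P}{\partial v^{(m)}}$.
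\end{proof}

Set $W^{\var}_k=\Om^{k+1}/\partial\Om^{k+1}$, with parity $k$ and quotient map $\tint$. The variational derivatives $\frac{\delta}{\delta u_i}=\sum_m(-\partial)^m\frac{\partial}{\partial u_i^{(m)}}$ vanish on $\partial\Om$. For an $\ell$-tuple $E$ of elements of $\Om$, the operator
\[
\iota_E=\sum_{i,m}(\partial^mE_i)\frac{\partial}{\partial\theta_i^{(m)}}
\]
commutes with $\partial$. The bracket of $\tint P\in W^{\var}_p$ and $\tint Q\in W^{\var}_q$ is
\begin{equation}\label{eq:bracket}
[\tint P,\tint Q]=\tint\big(\iota_{\delta Q/\delta u}P-(-1)^{pq}\iota_{\delta P/\delta u}Q\big)\,.
\end{equation}
This is the variational Schouten bracket, and it makes $W^{\var}(\Pi\mc V)=\bigoplus_kW^{\var}_k$ a Lie superalgebra \cite{Get02,DSK13}.

\begin{remark}
In \cite{DSK12} an element of $W^{\var}_k$ is written as a skewsymmetric array $P_{i_0,\dots,i_k}(\lambda_0,\dots,\lambda_k)$. In our notation it is
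\[
\frac1{(k+1)!}\int\sum_{i_0,\dots,i_k}P_{i_0,\dots,i_k}(\partial_0,\dots,\partial_k)\,\theta_{i_0}\cdots\theta_{i_k}\,,
\]
where $\partial_j$ differentiates $\theta_{i_j}$. The product $P\Box Q$ defined there is a sum over $\frac{(p+q+1)!}{p!(q+1)!}$ shuffles. All of them contribute the same term, in which $\delta Q/\delta u$ replaces the first $\theta$ in $P$, and the total is $\tint\iota_{\delta Q/\delta u}P$. So \eqref{eq:bracket} is the bracket of \cite{DSK12}, signs included.
\end{remark}

\subsection{The cohomology of a quasiconstant operator}

For a quasiconstant $\ell\times\ell$ operator $K$, let
\[
\eta=K\theta\,,\qquad\eta_i^{(m)}=\partial^m\eta_i\,,\qquad
D=\sum_{i,m}\eta_i^{(m)}\frac{\partial}{\partial u_i^{(m)}}\,.
\]
The odd derivation $D$ commutes with $\partial$, and $D^2=0$. Hence
\[
\delta_K\tint P=(-1)^p\tint DP\,,\qquad\tint P\in W^{\var}_p\,,
\]
is a differential. Its cohomology is $\mc H^\bullet_K(\mc V)=\bigoplus_{k\geq-1}\mc H^k_K$.

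A skewadjoint $K$ is identified with $\frac12\tint(K\theta)\cdot\theta\in W^{\var}_1$. Integration by parts in \eqref{eq:bracket} then gives
\[
[K,\tint P]=-\tint\frac{\delta P}{\delta u}\cdot\eta=\delta_K\tint P\,.
\]
In this case the closed elements form a subalgebra, the exact ones form an ideal in it, and $\mc H^\bullet_K(\mc V)$ is a Lie superalgebra.

\begin{theorem}\label{thm:iso}
Let $\mc V$ be normal, with $\mc F$ linearly closed. Let $K$ be a skewadjoint quasiconstant $\ell\times\ell$ operator of order $N$ with invertible leading coefficient. Then $\langle\,\cdot|\cdot\,\rangle_K$ is a nondegenerate symmetric $\mc C$-valued form on the $N\ell$-dimensional space $\Ker K$. If $S$ is its matrix in some basis, then $\mc H^\bullet_K(\mc V)\simeq\tilde H(N\ell,S)$ as $\mb Z$-graded Lie superalgebras.
\end{theorem}

\section{Vanishing of the essential variational Poisson cohomology}
\label{sec:ess}

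\subsection{Casimirs and essential elements}

A \emph{Casimir} of $K$ is an element $C\in W^{\var}_{-1}$ with $K\frac{\delta C}{\delta u}=0$. For skewadjoint $K$ these are the closed elements of degree $-1$. An element $X\in W^{\var}_k$ is \emph{essential} if
\[
[\dots[[X,C_0],C_1],\dots,C_k]=0\quad\text{for all Casimirs }C_0,\dots,C_k\,.
\]
For $k=-1$ this means $X=0$. Exact elements are essential, as we check below, and $\mc E\mc H^\bullet_K(\mc V)$ is the space of closed essential elements modulo the exact ones.

\begin{theorem}\label{thm:ess}
Let $\mc V$ be normal, with $\mc F$ linearly closed. Let $K$ be a quasiconstant $\ell\times\ell$ operator of order $N$ with invertible leading coefficient, not necessarily skewadjoint. Then $\mc E\mc H^\bullet_K(\mc V)=0$. Moreover, $\dim_{\mc C}\mc H^k_K=\binom{N\ell}{k+2}$ for all $k\geq-1$.
\end{theorem}

From now on we assume these hypotheses, and we put $n=N\ell$ and $\mc Z=\{F\in\mc V^\ell\mid KF=0\}$.

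\subsection{Odd generators adapted to $K$}

\begin{lemma}\label{lem:flat}
Let $M$ be a finite dimensional $\mc F$-vector space with an additive map $\partial$ satisfying the Leibniz rule. Then $M$ has a basis annihilated by $\partial$.
\end{lemma}
\begin{proof}
Take $v\neq0$ in $M$, and a monic scalar operator $L$ of minimal order $r\geq1$ with $Lv=0$. Choose $f\neq0$ in $\mc F$ with $L^*f=0$. The vector $e=\langle f|v\rangle_L=f\partial^{r-1}v+\cdots$ is nonzero by minimality of $r$, and $\partial e=0$ by \eqref{eq:lagrange}. By induction on the dimension, applied to $M/\mc Fe$, we can complete $e$ to a basis by vectors $e_j$ with $\partial e_j=f_je$, $f_j\in\mc F$. Now replace $e_j$ by $e_j-g_je$, where $\partial g_j=f_j$.
\end{proof}

\begin{lemma}\label{lem:gen}
There are solutions $G_1,\dots,G_n\in\mc F^\ell$ of $K^*G=0$ with the following properties.
\begin{enumerate}[(a)]
\item The elements $\xi_a=\langle G_a|\theta\rangle_K$ and $\eta_i^{(m)}$ form a basis of the $\mc F$-span of the $\theta_i^{(m)}$, and so they freely generate $\Om$ over $\mc V$. Moreover, $\partial\xi_a=G_a\cdot\eta$.
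\item In these generators, the derivation $\iota_a=\partial/\partial\xi_a$ equals $\iota_{F_a}$ for some $F_a\in\mc F^\ell$. The $F_a$ form a $\mc C$-basis of $\mc Z$, with $\langle G_a|F_b\rangle_K=\delta_{ab}$, and
\begin{equation}\label{eq:iota}
\iota_F=\sum_a\langle G_a|F\rangle_K\,\iota_a\quad\text{for }F\in\mc Z\,.
\end{equation}
\end{enumerate}
In particular, the $G_a$ are linearly independent over $\mc C$.
\end{lemma}
\begin{proof}
(a) Let $U$ be the $\mc F$-span of all the $\theta_i^{(m)}$, and $U_0$ the span of those with $m<N$. Since $\eta^{(m)}=K_N\theta^{(m+N)}+\cdots$ with $K_N$ invertible, the $\eta_i^{(m)}$ form a basis of a complement $U_1$ to $U_0$, and $\partial U_1\subset U_1$. Lemma \ref{lem:flat}, applied to $U/U_1$, gives a basis $\xi_1,\dots,\xi_n$ of $U_0$ with $\partial\xi_a\in U_1$. As $\partial\xi_a$ has order at most $N$ in $\theta$, it equals $G_a\cdot\eta$ for some $G_a\in\mc F^\ell$. By \eqref{eq:lagrange},
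\[
\partial\big(\xi_a-\langle G_a|\theta\rangle_K\big)=(K^*G_a)\cdot\theta\,.
\]
Lemma \ref{lem:ker} now forces $\xi_a=\langle G_a|\theta\rangle_K$, and therefore $K^*G_a=0$.

(b) The derivation $[\iota_a,\partial]$ vanishes on $\mc V$ and on the new generators, so it is zero. Hence $\iota_a=\iota_{F_a}$ with $F_a=\iota_a\theta\in\mc F^\ell$. For any $F\in\mc V^\ell$ we have
\[
\iota_F\eta^{(m)}=\partial^mKF\,,\qquad\iota_F\xi_a=\langle G_a|F\rangle_K\,.
\]
This gives $KF_b=0$, $\langle G_a|F_b\rangle_K=\delta_{ab}$ and \eqref{eq:iota}. The coefficients in \eqref{eq:iota} lie in $\mc C$ by \eqref{eq:lagrange} and Lemma \ref{lem:ker}. Applying \eqref{eq:iota} to $\theta$ shows that the $F_a$ span $\mc Z$.
\end{proof}

Let $\mc J\subset\Om$ be the ideal generated by the $\eta_i^{(m)}$. It contains $D\Om$, it is stable under $\partial$ and the $\iota_a$, and $\Om=\mc V[\xi]\oplus\mc J$.

By Lemma \ref{lem:gen}(b), the variational derivatives of the Casimirs are exactly the elements of $\mc Z$, with $F$ coming from $\tint F\cdot u$. Since $[\tint P,C]=\tint\iota_{\delta C/\delta u}P$, an element $\tint P\in W^{\var}_k$ is essential if and only if
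\begin{equation}\label{eq:ess}
\tint\iota_{a_k}\cdots\iota_{a_0}P=0\quad\text{for all }a_0,\dots,a_k\,.
\end{equation}
As $\mc J\cap\Om^0=0$, \emph{all elements of $\tint\mc J$ are essential}. In particular, exact elements are essential.

\begin{lemma}\label{lem:poincare}
We have $\Ker D=\mc F[\xi]\oplus D\Om$.
\end{lemma}
\begin{proof}
The right side lies in $\Ker D$, and the sum is direct because $D\Om\subset\mc J$. List the $\eta_i^{(m)}$ as $\zeta_r=Dy_r$, so that $D=\sum_r\zeta_r\,\partial/\partial y_r$. The subalgebras $\Om_r=\mc V_r[\xi,\zeta_1,\dots,\zeta_r]$ exhaust $\Om$, and $\Om_0=\mc F[\xi]$. So it suffices to show that, for $r\geq1$, any $P\in\Om_r$ with $DP=0$ lies in $\Om_{r-1}+D\Om$.

Put $B=\mc V_r[\xi,\zeta_1,\dots,\zeta_{r-1}]$. Then $\Om_r=B\oplus\zeta_rB$, and $DT\in\zeta_r\frac{\partial T}{\partial y_r}+B$ for $T\in B$. By normality we can choose $T\in B$ so that $Q=P-DT$ lies in $B$. Then $DQ=0$ implies $\frac{\partial Q}{\partial y_r}=0$, that is, $Q\in\Om_{r-1}$.
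\end{proof}

\subsection{Proof of Theorem \ref{thm:ess}}

For $\phi\in\mc F[\xi]$, let $\phi'$ be the result of applying $\partial$ to its coefficients, and put
\[
P_\phi=\sum_a(G_a\cdot u)\,\iota_a\phi\,.
\]
Since $D(G_a\cdot u)=G_a\cdot\eta=\partial\xi_a$, the chain rule reads
\begin{equation}\label{eq:key}
\partial\phi=\phi'+DP_\phi\,.
\end{equation}
In particular, $\tint P_\phi\in W^{\var}_k$ is closed for every $\phi\in\Lambda_k$, where $\Lambda=\mc C[\xi]$ is graded as in Section \ref{sec:H}.

\smallskip\noindent
\emph{Step 1. Every closed $\tint P\in W^{\var}_k$ is cohomologous to $\tint P_\phi$ for some $\phi\in\Lambda_k$.}

Write $DP=\partial R$ with $R\in\Om^{k+2}$. Then $\partial DR=D^2P=0$, so $DR=0$ by Lemma \ref{lem:ker}. By Lemma \ref{lem:poincare}, $R=\phi+DT$ with $\phi\in\mc F[\xi]$ of degree $k+2$. Using \eqref{eq:key}, the equation $DP=\partial R$ becomes
\[
D(P-P_\phi-\partial T)=\phi'\,.
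\]
Both sides vanish, because $\mc F[\xi]\cap D\Om=0$. Thus $\phi\in\Lambda_k$. Apply Lemma \ref{lem:poincare} again, and use $\partial\mc F=\mc F$, to write
\[
P-P_\phi-\partial T=\psi'+DQ\,,\qquad\psi\in\mc F[\xi],\ Q\in\Om\,.
\]
By \eqref{eq:key}, $\tint P=\tint P_\phi+\tint D(Q-P_\psi)$.

\smallskip\noindent
\emph{Step 2. If $0\neq\phi\in\Lambda_k$, then $\tint P_\phi$ is not essential.}

Choose $a_0,\dots,a_k$ such that the linear form $\iota_{a_k}\cdots\iota_{a_0}\phi=\sum_ac_a\xi_a$ is nonzero. Since $\iota_bP_\phi=-P_{\iota_b\phi}$, we get
\[
\tint\iota_{a_k}\cdots\iota_{a_0}P_\phi=\pm\tint\sum_ac_a\,G_a\cdot u\,.
\]
The variational derivative of this functional is $\pm\sum_ac_aG_a\neq0$, so \eqref{eq:ess} fails.

\smallskip
Recall that exact elements are essential. If $\tint P$ is closed and essential, then the element $\tint P_\phi$ of Step 1 is essential too, so $\phi=0$ and $\tint P$ is exact. The two steps also show that $\phi\mapsto\tint P_\phi$ induces an isomorphism of vector spaces
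\begin{equation}\label{eq:linear}
\Lambda_k\stackrel{\sim}{\longrightarrow}\mc H^k_K\,,\qquad k\geq-1\,,
\end{equation}
and $\dim_{\mc C}\Lambda_k=\binom{n}{k+2}$.\qed

\section{The isomorphism $\mc H^\bullet_K(\mc V)\simeq\tilde H(N\ell,S)$}
\label{sec:iso}

In this section $K^*=-K$.

\subsection{The bilinear form on $\Ker K$}

By \eqref{eq:lagrange}, the elements $\langle u|\theta\rangle_K$ and $\langle\theta|u\rangle_K$ of $\Om^1$ both have derivative $u\cdot K\theta+Ku\cdot\theta$. By Lemma \ref{lem:ker} they are equal. Comparing coefficients, we see that $\langle\,\cdot|\cdot\,\rangle_K$ is symmetric. The same lemma shows that it is the only bidifferential operator satisfying \eqref{eq:lagrange}, so it coincides with the form defined in \cite[Sec.~5.1]{DSK12}.

The $n$ independent vectors $G_a$ now lie in $\mc Z$, so they form a basis of it. The form is $\mc C$-valued and nondegenerate on $\mc Z$, since the bases $(G_a)$ and $(F_a)$ are dual to each other. Let $S$ be its matrix, $s_{ab}=\langle G_a|G_b\rangle_K$. Another choice of basis only changes the $\xi_a$ by a constant linear substitution. By \eqref{eq:iota},
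\begin{equation}\label{eq:iotaG}
\iota_{G_a}=\sum_bs_{ab}\,\iota_b\,.
\end{equation}

\subsection{Proof of Theorem \ref{thm:iso}}

It remains to compute the bracket under \eqref{eq:linear}. Let $\phi\in\Lambda_p$ and $\psi\in\Lambda_q$, and let $\equiv$ denote congruence modulo $\mc J$. We have $\frac{\delta P_\psi}{\delta u}=\sum_aG_a\,\iota_a\psi$, and $\partial(\iota_a\psi)\equiv0$ by \eqref{eq:key}. Hence
\[
\partial^m\frac{\delta P_\psi}{\delta u}\equiv\sum_a(\partial^mG_a)\,\iota_a\psi\quad\text{for all }m\geq0\,.
\]
Using \eqref{eq:iotaG} and \eqref{eq:poisson}, we obtain
\[
\iota_{\delta P_\psi/\delta u}P_\phi
\equiv\sum_a(\iota_a\psi)\,\iota_{G_a}P_\phi
=(-1)^{q+1}\sum_c(G_c\cdot u)\{\psi,\iota_c\phi\}\,.
\]
By \eqref{eq:rules}, $(-1)^{q+1}\{\psi,\iota_c\phi\}=(-1)^{pq}\{\iota_c\phi,\psi\}$. So the integrand in \eqref{eq:bracket} for $[\tint P_\phi,\tint P_\psi]$ is congruent to
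\[
(-1)^{pq}\sum_c(G_c\cdot u)\big(\{\iota_c\phi,\psi\}+(-1)^p\{\phi,\iota_c\psi\}\big)
=(-1)^{pq}P_{\{\phi,\psi\}}\,.
\]
The element
\[
[\tint P_\phi,\tint P_\psi]-(-1)^{pq}\tint P_{\{\phi,\psi\}}
\]
is therefore closed and lies in $\tint\mc J$. Hence it is essential, and by Theorem \ref{thm:ess} it is exact.

Finally, $P_1=0$, and the signs $\epsilon_p=(-1)^{p(p-1)/2}$ satisfy $\epsilon_{p+q}=(-1)^{pq}\epsilon_p\epsilon_q$. Together with \eqref{eq:linear}, this shows that
\[
\Lambda_p\ni\phi\longmapsto\epsilon_p\tint P_\phi
\]
induces an isomorphism of $\mb Z$-graded Lie superalgebras $\tilde H(N\ell,S)\to\mc H^\bullet_K(\mc V)$.\qed

\begin{example}
Let $\ell=1$ and $K=\partial^3$, and choose $x\in\mc F$ with $\partial x=1$. Write primes for derivatives of $u$ and $\theta$. The basis $1,\,x,\,x^2/2$ of $\mc Z$ gives
\[
\xi_1=\theta''\,,\qquad\xi_2=x\theta''-\theta'\,,\qquad\xi_3=\tfrac12x^2\theta''-x\theta'+\theta\,.
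\]
The nonzero entries of $S$ are $s_{13}=s_{31}=1$ and $s_{22}=-1$. One finds $P_{\xi_1\xi_2}=-u\theta'$, which represents the translation vector field, and $P_{\xi_1\xi_2\xi_3}=u\theta\theta'$. Thus $\mc H^1_K$ is spanned by the class of the Virasoro operator $u'+2u\partial$.
\end{example}

\begin{thebibliography}{BDSK09}

\bibitem[BDSK09]{BDSK09}
A.~Barakat, A.~De Sole, V.G.~Kac,
\emph{Poisson vertex algebras in the theory of Hamiltonian equations},
Japan. J. Math. \textbf{4} (2009), 141--252; arXiv:0907.1275.

\bibitem[BBH95]{BBH95}
G.~Barnich, F.~Brandt, M.~Henneaux,
\emph{Local BRST cohomology in the antifield formalism: I. General theorems},
Comm. Math. Phys. \textbf{174} (1995), 57--91.

\bibitem[CCS17]{CCS17}
G.~Carlet, M.~Casati, S.~Shadrin,
\emph{Poisson cohomology of scalar multidimensional Dubrovin-Novikov brackets},
J. Geom. Phys. \textbf{114} (2017), 404--419; arXiv:1512.05744.

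\bibitem[CV26]{CV26}
M.~Casati, R.~Vitolo,
\emph{Doyle--Pot\"emin canonical form of homogeneous Hamiltonian operators},
arXiv:2612.04213.

\bibitem[DSK12]{DSK12}
A.~De Sole, V.G.~Kac,
\emph{Essential variational Poisson cohomology},
Comm. Math. Phys. \textbf{313} (2012), 837--864; arXiv:1106.5882.

\bibitem[DSK13]{DSK13}
A.~De Sole, V.G.~Kac,
\emph{The variational Poisson cohomology},
Japan. J. Math. \textbf{8} (2013), 1--145; arXiv:1106.0082.

\bibitem[Get02]{Get02}
E.~Getzler,
\emph{A Darboux theorem for Hamiltonian operators in the formal calculus of variations},
Duke Math. J. \textbf{111} (2002), 535--560; arXiv:math/0002164.

\bibitem[LZ11]{LZ11}
S.-Q.~Liu, Y.~Zhang,
\emph{Jacobi structures of evolutionary partial differential equations},
Adv. Math. \textbf{227} (2011), 73--130; arXiv:0910.2085.

\end{thebibliography}

\end{document}
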